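# Open quantum entanglement at arbitrary coupling: an entanglement horizon and Bell violation in the static patch of de Sitter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the separations at which a conformally coupled scalar field can entangle two static atoms in de Sitter space, optimizing over all separable initial states, switching functions and coupling strengths. Let $\chi$ be the distance between the atoms in the optical metric. For the Hamiltonian of Akhtar et al., in which each coupling operator commutes with the atomic Hamiltonian, entanglement can be generated if and only if $\sinh^2\chi<\chi^2+\pi^2$. If one atom is at the origin, the other must lie within about $0.966$ of the horizon radius. No Born, Markov or secular approximation is used, and the separability bound extends to any number of multilevel atoms. A locally filtered Bell-CHSH inequality can be violated with one pair for $\chi\le1.07$, but not for $\chi\ge1.15$. Finally, if either coupling operator fails to commute with its atomic Hamiltonian, there is no such horizon. For any fixed gaps and any separation, sufficiently small atoms can then reach a filtered CHSH value arbitrarily close to $2\sqrt2$.

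## 1. Introduction

An open quantum system is affected by its environment in two competing ways. The environment carries interactions between the parts of the system, and it also records their state and decoheres them. In the static patch of de Sitter space the second effect persists even in the vacuum, which is thermal for static observers [2] and decoheres stationary superpositions at a constant rate [3].

Entanglement and Bell non-locality provide precise tests of which effect wins. Akhtar et al. [1] applied these tests to two atoms using a Markovian master equation, with the atomic frequency restricted to imaginary values. They reported entanglement that saturates at late times, and a filtered CHSH violation throughout the parameter ranges they plotted.

Other work on this system also relies on weak coupling. Hu and Yu [4] obtained a short-time entanglement criterion, following [5], and found no asymptotic entanglement at non-zero separation. The field-induced Hamiltonian was included for accelerated atoms in [6], and unequal radii were treated in [7]. Kukita and Nambu [8] studied filtered CHSH violation for comoving detectors. Bhattacharya, Yang, Zhang and Mann [9] recently found a test for whether any gap entangles two static detectors, at leading order, for ground states and Gaussian switching. Outside de Sitter space, a limited range of bath-induced entanglement was found for oscillators in [10]. Sufficient conditions for separability under Markovian white noise appear in [11], most recently in the work of Li, Miki and Chen.

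Here we ask what is possible when the state, the switching and the coupling strength are all free. Our main results are:

- a sharp, non-perturbative entanglement horizon for commuting couplings (Result 2);
- nearly matching bounds on the range of CHSH violation (Result 3);
- the absence of a horizon for every non-commuting coupling (Result 4).

To our knowledge these are new. The exact solution from which we start is standard for dephasing baths and gapless detectors [12, 13].

The paper is arranged as follows. Section 2 defines the model and Section 3 solves it. Sections 4 and 5 treat entanglement and non-locality, and Section 6 treats non-commuting couplings. Section 7 compares the outcome with earlier work. Field correlators and elementary estimates are collected in the appendices.

## 2. Modelling the atomic open quantum system

We measure lengths in units of the de Sitter radius $\alpha=\sqrt{3/\Lambda}$. With $r=\tanh\varrho$, the static metric is

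$$ds^2=\operatorname{sech}^2\!\varrho\,\left(dt^2-d\varrho^2-\sinh^2\!\varrho\,d\Omega^2\right).\tag{2.1}$$

Its optical space is the hyperbolic space $\mathbb H^3$. Two atoms at radii $r_1,r_2$ and relative angle $\theta$ have optical distance $\chi$, where

$$\cosh\chi=\frac{1-r_1r_2\cos\theta}{k_1k_2},\qquad k_i=\sqrt{1-r_i^2}.\tag{2.2}$$

If $r_1=0$, then $r_2=\tanh\chi$. For equal radii, the Euclidean distance used in [1] is $L=2k\sinh(\chi/2)$.

The bath is a massless conformally coupled scalar $\Phi$ in the Bunch-Davies state $\Omega$. This is the field whose Wightman functions are used in [1]. Put $\phi=\operatorname{sech}\varrho\;\Phi$, so that $\Phi\,d\tau=\phi\,dt$ on a static worldline.

Let $\phi_i(t)$ be the average of $\phi$ over a smooth, non-negative, radial profile of unit mass in $\mathbb H^3$, centred on atom $i$. The profiles are supported in disjoint balls. In the interaction picture,

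$$H_{\rm Int}(t)=\sum_i\lambda_i(t)\,Z_i(t)\,\phi_i(t),\qquad Z_i(t)=e^{iH_it}Z_ie^{-iH_it}.\tag{2.3}$$

The switching functions $\lambda_i$ are real, bounded, measurable and compactly supported. They include the coupling constant and may be arbitrarily large. Truncating them gives the state at any intermediate time. The atoms are initially uncorrelated with the field.

In [1], both $H_i$ and $Z_i$ are proportional to $\hat{\mathbf n}^i\!\cdot\boldsymbol\sigma^i$. Therefore

$$[H_i,Z_i]=0.\tag{2.4}$$

We assume (2.4) in Sections 3 to 5. Unless stated otherwise, the atoms are qubits with $Z_i^2=1$.

Define $W_{ij}(t)=\langle\phi_i(t)\phi_j(0)\rangle$ and $G^R_{ij}(t)=i\theta(t)\langle[\phi_i(t),\phi_j(0)]\rangle$. Write $\hat g(\nu)=\int g(t)e^{i\nu t}dt$. Appendix A gives, for $i\ne j$ at distance $\chi$,

$$\hat W_{ii}=\varpi_i^2\,\mathcal G,\qquad \hat W_{ij}=\varpi_i\varpi_j\,\mathcal G\,\frac{\sin\nu\chi}{\nu\sinh\chi},\qquad \hat G^R_{ij}=\varpi_i\varpi_j\frac{e^{i\nu\chi}}{4\pi\sinh\chi},\tag{2.5}$$

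where

$$\mathcal G(\nu)=\frac{\nu}{2\pi(1-e^{-2\pi\nu})}.$$

The form factors $\varpi_i(\nu)$ are real and even, with $|\varpi_i|\le1$ and $\varpi_i(0)>0$. They tend pointwise to $1$ as the atoms shrink. For qubits with smooth switching, Sections 3 to 5 also hold in this pointlike limit.

## 3. Exact non-unitary time evolution of the reduced subsystem

### 3.1 Arbitrary time dependent solution

Let $\varphi_i=\int\lambda_i\phi_i\,dt$, and define

$$w_{ij}=\langle\varphi_i\varphi_j\rangle,\qquad A_i=w_{ii},\qquad \vartheta_{ij}=\iint\lambda_i(t)\lambda_j(t')\,G^R_{ij}(t-t')\,dt\,dt',$$

$$M_{ij}=\operatorname{Re}w_{ij}-\tfrac i2(\vartheta_{ij}+\vartheta_{ji}).\tag{3.1}$$

The field commutator gives $\operatorname{Im}w_{ij}=-\frac12(\vartheta_{ij}-\vartheta_{ji})$.

By (2.4), the commutator $[H_{\rm Int}(t),H_{\rm Int}(t')]$ commutes with $H_{\rm Int}$ at all times. The Magnus series therefore stops at second order:

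$$U=\exp\Big(-i\sum_iZ_i\varphi_i\Big)\exp\Big(\frac i2\sum_{i,j}\vartheta_{ij}Z_iZ_j\Big).$$

Label a joint eigenbasis of the $Z_i$ by the eigenvalues $s=(s_i)$. Taking the Gaussian expectation over the field gives $\rho_{ss'}\mapsto K(s,s')\rho_{ss'}$, with

$$K(s,s')=\exp\sum_{i,j}\Big(w_{ij}s_i's_j-\tfrac12M_{ij}s_is_j-\tfrac12\bar M_{ij}s_i's_j'\Big).\tag{3.2}$$

This holds for any number of finite-dimensional atoms with Hermitian $Z_i$. For qubits the self-phases $\vartheta_{ii}$ cancel.

### 3.2 Bounds imposed by the geometry

Introduce three decreasing functions of the distance:

$$f=\frac{\chi}{\sinh\chi},\qquad J=\frac{\pi}{\sinh\chi},\qquad R=\sqrt{f^2+J^2}.\tag{3.3}$$

Set $\ell_i=\varpi_i\hat\lambda_i$. Since $|\ell_i|^2$ is even and $\pi\nu\coth\pi\nu\ge1$,

$$A_i=\frac1{2\pi}\int|\ell_i|^2\mathcal G\,d\nu=\frac1{8\pi^2}\int|\ell_i|^2\,\nu\coth\pi\nu\,d\nu\ \ge\ \frac1{8\pi^3}\int|\ell_i|^2d\nu.\tag{3.4}$$

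For $i\neq j$,

$$w_{ij}=\frac1{2\pi}\int\bar\ell_i\ell_j\,\mathcal G\,\frac{\sin\nu\chi}{\nu\sinh\chi}\,d\nu,\qquad \vartheta_{ij}=\frac1{8\pi^2\sinh\chi}\int\bar\ell_i\ell_j\,e^{i\nu\chi}d\nu.\tag{3.5}$$

Apply the Cauchy-Schwarz inequality with weight $\mathcal G$ to the first integral, and with weight $1$ to the second. Using (3.4), we obtain

$$|w_{ij}|\le f\sqrt{A_iA_j},\qquad|\vartheta_{ij}|\le J\sqrt{A_iA_j},\qquad|M_{ij}|\le R\sqrt{A_iA_j}.\tag{3.6}$$

These bounds hold for every switching function and every atomic size.

### 3.3 Long interaction limit

All three bounds can be approached together. Fix $A>0$ and a real $h\in C_c^\infty(\mathbb R)$ with $\int h^2=1$. Take

$$\lambda_i(t)=\frac{2\pi}{\varpi_i(0)}\sqrt{\frac AT}\;h(t/T).$$

As $T\to\infty$, the integrals (3.4) and (3.5) concentrate at $\nu=0$. Dominated convergence gives

$$A_1,A_2\to A,\qquad w_{12}\to fA,\qquad\vartheta_{12},\vartheta_{21}\to JA.\tag{3.7}$$

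The reduced state is continuous in these parameters. A strict inequality proved at the limit point (3.7) therefore holds for sufficiently large finite $T$.

## 4. Entanglement measures

### 4.1 Partial transpose and concurrence

Consider two qubits with $A_1,A_2>0$; otherwise one atom is uncoupled. Abbreviate

$$w=w_{12},\quad M=M_{12},\quad x=\operatorname{Re}w,\quad a_i=e^{-2A_i},\quad\theta_1=2\vartheta_{12},\quad\theta_2=2\vartheta_{21}.$$

The kernel (3.2) equals $1$ when $s'=s$. It equals $a_ie^{i\theta_is_1s_2}$ when only spin $i$ differs, and $a_1a_2e^{-4xs_1s_2}$ when both differ.

Complete $Z_i$ to a Pauli triple $X_i,Y_i,Z_i$. The initial state with $X_1=X_2=1$ evolves into $\rho_+=K/4$, that is,

$$\begin{aligned}4\rho_+={}&1+a_1\cos\theta_1\,X_1+a_2\cos\theta_2\,X_2+a_1a_2\left(\cosh4x\,X_1X_2+\sinh4x\,Y_1Y_2\right)\\&-a_1\sin\theta_1\,Y_1Z_2-a_2\sin\theta_2\,Z_1Y_2.\end{aligned}\tag{4.1}$$

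This one state controls all separable inputs. A pure product state $\psi_1\otimes\psi_2$ evolves into

$$(D_1\otimes D_2)\,\rho_+\,(D_1\otimes D_2)^\dagger,\qquad D_i=\sqrt2\,\operatorname{diag}\big(\langle s_i|\psi_i\rangle\big).\tag{4.2}$$

In the joint eigenbasis of $X_1$ and $X_2$, the matrix $\rho_+$ has only diagonal and anti-diagonal entries. Define

$$p=4\sqrt{\rho_{11}\rho_{44}},\qquad q=4\sqrt{\rho_{22}\rho_{33}},\qquad m=4|\rho_{14}|,\qquad n=4|\rho_{23}|.$$

From (4.1), with upper signs for $p$ and $m$,

$$\begin{aligned}p^2,\ q^2&=(1\pm a_1a_2\cosh4x)^2-(a_1\cos\theta_1\pm a_2\cos\theta_2)^2,\\ m^2,\ n^2&=a_1^2a_2^2\sinh^24x+(a_1\sin\theta_1\pm a_2\sin\theta_2)^2.\end{aligned}\tag{4.3}$$

Set

$$S=\sinh2A_1\sinh2A_2,\qquad E=\frac{|\sinh2M|^2}{S},\qquad F=\frac{|\sinh2w|^2}{S}.\tag{4.4}$$

Let $c=(1-a_1^2)(1-a_2^2)=4a_1a_2S$. We also have

$$2|\sinh2M|^2=\cosh4x-\cos(\theta_1+\theta_2),\qquad2|\sinh2w|^2=\cosh4x-\cos(\theta_1-\theta_2).$$

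Expanding (4.3) and using these identities gives

$$\begin{aligned}q^2-m^2&=c(1-E),&\qquad q^2-n^2&=c(1-F),\\ p^2-n^2&=c(1+E),&\qquad p^2-m^2&=c(1+F).\end{aligned}\tag{4.5}$$

A two-qubit state is separable exactly when its partial transpose is positive [14]. Here that means $p\ge n$ and $q\ge m$, and the first condition always holds. The concurrence of $\rho_+$ is $\max\{0,(m-q)/2\}$, and (4.2) multiplies it by $|\det D_1\det D_2|\le1$ [15]. Convexity covers mixed inputs, so we have the following criterion.

> **Result 1.** If $E\le1$, every separable input remains separable. If $E>1$, every pure product input in which neither factor is an eigenstate of $Z_i$ becomes entangled. The largest concurrence is then $(m-q)/2$, attained by $\rho_+$.

We next bound $E$ and $F$. Put $G=\sqrt{A_1A_2}$. The Cauchy-Schwarz inequality, applied to the power series of $\sinh$, gives $4G^2\le\sinh^22G\le S$. By (3.6) and convexity,

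$$|\sinh2w|\le\sinh2fG\le f\sinh2G,$$

and the same bound holds for $|\sinh2x|$. Since $|\sinh2M|^2=\sinh^22x+\sin^2(\vartheta_{12}+\vartheta_{21})$, it follows that

$$F\le f^2<1,\qquad E\le R^2.\tag{4.6}$$

### 4.2 The entanglement horizon

At the limit point (3.7),

$$E=\frac{\sinh^22fA+\sin^22JA}{\sinh^22A}\ \longrightarrow\ R^2\qquad(A\to0).$$

Thus the supremum of $E$ over all switching functions is exactly $R^2$. Two qubits can be entangled precisely when $R>1$, that is, when $\chi<\chi_0$, where

$$\sinh^2\chi_0=\chi_0^2+\pi^2,\qquad2.029<\chi_0<2.030.\tag{4.7}$$

The negative half of this statement extends to $N$ atoms of any finite dimension. In that setting a positive partial transpose no longer suffices, so we construct product Kraus operators. The construction uses a complex Gaussian unravelling of the kind discussed in [16].

Let $\mathsf R$ be the $N\times N$ matrix with zero diagonal and off-diagonal entries $\mathsf R_{ij}=R(\chi_{ij})$. Assume $\|\mathsf R\|\le1$.

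**Step 1: one pair.** Suppose $a,b\ge0$ and $|w|,|M|\le\sqrt{ab}$. We claim that there are centred, jointly Gaussian complex variables $\xi,\xi'$ with

$$\mathbb E|\xi|^2=a,\qquad\mathbb E|\xi'|^2=b,\qquad\mathbb E\,\bar\xi\xi'=w,\qquad\mathbb E\,\xi\xi'=-M.$$

If $|w|=|M|=\sqrt{ab}$, take $\xi=\sqrt a\,e^{i\gamma}\eta$ and $\xi'=\sqrt b\,e^{i\gamma'}\eta$, with $\eta$ a standard real Gaussian. The phases $\gamma'-\gamma$ and $\gamma'+\gamma$ can be chosen independently. Every other admissible $(w,M)$ is a convex combination of at most four such points. Add independent copies, weighted by the square roots of the convex coefficients.

**Step 2: sharing the local noise.** Let $v$ be the positive Perron eigenvector of $\mathsf R$. For each pair $i<j$, apply Step 1 independently to $(w_{ij},M_{ij})$, with

$$a=\mathsf R_{ij}A_i\frac{v_j}{v_i},\qquad b=\mathsf R_{ij}A_j\frac{v_i}{v_j}.$$

This is allowed by (3.6). The total variance assigned to atom $i$ is $\|\mathsf R\|A_i\le A_i$. Sum its variables, and add an independent Gaussian to bring the variance up to $A_i$. The resulting variables satisfy

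$$\mathbb E\,\bar\xi_i\xi_j=w_{ij}\quad\text{for all }i,j,\qquad\mathbb E\,\xi_i\xi_j=-M_{ij}\quad\text{for }i\ne j.$$

**Step 3: factorization.** Define local random operators

$$V_i=\exp\Big[\xi_iZ_i-\tfrac12\big(M_{ii}+\mathbb E\xi_i^2\big)Z_i^2\Big].$$

Evaluating the Gaussian average shows that the channel (3.2) is exactly

$$\rho\longmapsto\mathbb E\Big[\Big(\bigotimes_iV_i\Big)\rho\Big(\bigotimes_iV_i\Big)^\dagger\Big].$$

Such a channel preserves full separability, even when each atom carries a local ancilla. For $N=2$ we have $\|\mathsf R\|=R(\chi)$. This completes the proof of the following result.

> **Result 2.** Assume (2.4). Two qubits can be entangled from a separable state if and only if
> $$\sinh^2\chi<\chi^2+\pi^2.$$
> For $\chi\ge\chi_0$, no coupling strength, switching function, atomic size, number of levels or local ancilla produces entanglement at any time. More generally, $N$ atoms with $\|\mathsf R\|\le1$ remain fully separable if they start so.

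### 4.3 Late time behaviour

For two qubits, $E>1$ requires $S<\cosh^22x$, and hence $\sinh2G<\cosh2fG$. This last inequality fails when $e^{2(1-f)G}\ge3$. Every separable input therefore has a separable output once

$$\sqrt{A_1A_2}\ge\frac{\ln3}{2(1-f)}.\tag{4.8}$$

For pointlike atoms, (3.4) gives $A_i\ge\int\lambda_i^2\,dt/4\pi^2$. If both couplings equal $\mu$ for a time $T$, then (4.8) holds as soon as

$$\mu^2T\ge\frac{2\pi^2\ln3}{1-f}.$$

For extended atoms with constant coupling, $A_i$ also grows linearly in $T$. Generated entanglement therefore disappears after a finite time at every non-zero separation.

## 5. Non-locality from the Bell-CHSH inequality

A local filter is a post-selected operation $\rho\mapsto(B_1\otimes B_2)\rho(B_1\otimes B_2)^\dagger$, applied before the measurement settings are chosen. We use two published facts.

- A two-qubit state violates CHSH exactly when the two largest singular values $t_1,t_2$ of its correlation matrix obey $t_1^2+t_2^2>1$. The largest CHSH value for spin measurements is $2\sqrt{t_1^2+t_2^2}$ [17].
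- If invertible local filters bring a state to Bell-diagonal form, then some filter reveals a CHSH violation exactly when that Bell-diagonal state violates CHSH [18].

For fixed filters and measurements, the unnormalized CHSH inequality is linear in the input. By (4.2), it therefore suffices to examine $\rho_+$.

**Step 1: the exact criterion.** Equations (4.5) and (4.6) give $p,q>0$. Filters diagonal in the $X_i$ bases can equalize $\rho_{11}$ with $\rho_{44}$, and $\rho_{22}$ with $\rho_{33}$. The resulting state is Bell diagonal up to local unitaries, with singular values

$$\frac{p-q}{p+q},\qquad\frac{m+n}{p+q},\qquad\frac{|m-n|}{p+q}.$$

A filtered violation therefore occurs if and only if

$$\text{(I)}\quad(m+n)^2>4pq\qquad\text{or}\qquad\text{(II)}\quad2(m^2+n^2)>(p+q)^2.\tag{5.1}$$

Condition (I) corresponds to the sufficient condition used in [1, 8].

**Step 2: violation without filters.** Two singular values of the correlation matrix of $\rho_+$ are $(m+n)/2$ and $|m-n|/2$. At the limit point (3.7), choose $A=y/4$ with $y=\sinh\chi$. Then $\theta_1=\theta_2=\pi/2$ and $4x=\chi$, so

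$$t_1^2+t_2^2\ge\tfrac12(m^2+n^2)=2e^{-y}+y^2e^{-2y}.\tag{5.2}$$

The right side decreases with $y$ and exceeds $1$ at $y=0.83$. Since $\sinh(3/4)<0.83$, no filter is needed for $\chi\le3/4$.

**Step 3: violation with filters.** Both conditions in (5.1) are homogeneous. From now on we divide $p,q,m,n$ by $\sqrt c$, so that (4.5) holds with $c=1$. Letting $A\to0$ at (3.7) gives

$$(p,q,m,n)\to\Big(\sqrt{1+R^2+f^2},\ 1,\ R,\ f\Big).$$

Thus (I) holds for some protocol whenever

$$\frac{(R+f)^4}{1+R^2+f^2}>16.\tag{5.3}$$

The left side increases with both $R$ and $f$, so it decreases with $\chi$. Appendix B verifies (5.3) at $\chi=1.07$.

**Step 4: exclusion of (II).** Now let $\chi\ge1.15$, with arbitrary switching. By (4.6) and Appendix B,

$$E\le5.55,\qquad F\le0.66.$$

Equation (4.5) gives $p^2+q^2=2+m^2+n^2$. Condition (II) is therefore equivalent to $p-q>2$. However,

$$p-q=\sqrt{1+E+n^2}-\sqrt{1-F+n^2}\le\sqrt{1+E}-\sqrt{1-F}\le\sqrt{6.55}-\sqrt{0.34}<2.$$

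**Step 5: exclusion of (I).** Put

$$\Sigma=E+F,\qquad\Delta=|E-F|,\qquad P=(m+n)^2,\qquad Q=(m-n)^2.$$

From (4.5),

$$p^2-q^2=\Sigma,\qquad p^2+q^2=2+\tfrac12(P+Q),\qquad PQ=\Delta^2.$$

Since $4p^2q^2=(p^2+q^2)^2-\Sigma^2$, condition (I) is equivalent to

$$\Sigma^2>\left(2+\tfrac Q2\right)^2+2P+\tfrac12\Delta^2.\tag{5.4}$$

In particular, it requires $\Sigma>2$. Moreover,

$$\left(2+\tfrac Q2\right)^2+2P\ge4Q+2P\ge4\sqrt2\,\Delta,\qquad\Delta\ge\Sigma-1.32.$$

Hence (5.4) requires $g(\Sigma)>0$, where

$$g(\Sigma)=\Sigma^2-\tfrac12(\Sigma-1.32)^2-4\sqrt2\,(\Sigma-1.32).$$

The function $g$ is convex, and it is negative at $\Sigma=2$ and at $\Sigma=6.21$. Because $\Sigma\le6.21$, condition (I) fails.

**Step 6: many pairs.** Every entangled two-qubit state is distillable [19], while separable states satisfy every Bell inequality. Result 2 therefore also fixes the threshold when many independent pairs may be processed before the test.

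> **Result 3.** Assume (2.4), and start two qubits in a separable state.
>
> 1. For $\chi\le3/4$, some protocol violates CHSH without post-selection.
> 2. For $\chi\le1.07$, some protocol violates CHSH after local filtering of one pair.
> 3. For $\chi\ge1.15$, no protocol does so, whatever the state, coupling strength, switching or filters.
> 4. With many independent pairs and local operations and classical communication before the test, a Bell violation is possible if and only if $\chi<\chi_0$.

## 6. Non-commuting couplings: non-locality at every separation

We now drop (2.4). After local changes of basis, and a sign change of $\lambda_i$ if necessary,

$$H_i=\tfrac12\omega_i\sigma_3,\qquad Z_i=\cos\beta_i\,\sigma_3+\sin\beta_i\,\sigma_1,\qquad\omega_i\ge0,\quad0\le\beta_i\le\tfrac\pi2.$$

Suppose that $\omega=\omega_1>0$ and $\beta=\beta_1>0$. Atom 2 is arbitrary. The usual Unruh-DeWitt coupling is the case $\beta_i=\pi/2$.

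The idea is to prepare atom 1 so that, to first order, it can change state only by absorbing thermal quanta, while still responding to arbitrarily high harmonics of its gap.

**Step 1: reduction to one ratio.** This step is the filtering argument of Reznik, Retzker and Silman [20]. Write the initial state as $|00\rangle$, with $|1\rangle$ orthogonal to $|0\rangle$ on each atom. Define

$$b_i(t)=\langle1|Z_i(t)|0\rangle,\qquad g_i=\lambda_ib_i,\qquad\phi_i[g_i]=\int g_i\phi_i\,dt,$$

$$P_i=\|\phi_i[g_i]\Omega\|^2,\qquad\mathcal M=\langle\mathcal T\phi_1[g_1]\phi_2[g_2]\rangle,\qquad\mathcal R=\frac{|\mathcal M|}{\sqrt{P_1P_2}},$$

where $\mathcal T$ denotes time ordering.

Multiply both switching functions by $\epsilon$. The Dyson series converges on $\Omega$, because for smeared fields its $n$th term has norm at most $(C\epsilon)^n/\sqrt{n!}$. The field vectors accompanying $|00\rangle,|10\rangle,|01\rangle,|11\rangle$ have the respective leading terms

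$$\Omega,\qquad-i\epsilon\,\phi_1[g_1]\Omega,\qquad-i\epsilon\,\phi_2[g_2]\Omega,\qquad-\epsilon^2(\mathcal M\Omega+\Psi).$$

Each has a remainder of one higher order in $\epsilon$. By Wick's theorem, $\Psi$ is a two-particle vector with $\|\Psi\|^2\le2P_1P_2$.

Apply the filters $\operatorname{diag}(\epsilon\sqrt{\mathcal RP_i},1)$ and divide the state vector by $\epsilon^2|\mathcal M|$. As $\epsilon\to0$, it converges to

$$\big(|00\rangle-e^{i\arg\mathcal M}|11\rangle\big)\otimes\Omega+\Psi',\qquad\|\Psi'\|^2\le\frac2{\mathcal R}+\frac2{\mathcal R^2}.\tag{6.1}$$

It is therefore enough to make $\mathcal R$ arbitrarily large.

**Step 2: a one-sided spectrum for atom 1.** Let $|e\rangle,|g\rangle$ be the energy eigenstates. Fix $0<y<1$, and put $u=y\tan(\beta/2)$ and $\kappa=\tan^2(\beta/2)\le1$. Choose

$$|0\rangle=\frac{|g\rangle+u|e\rangle}{\sqrt{1+u^2}},\qquad|1\rangle=\frac{|e\rangle-u|g\rangle}{\sqrt{1+u^2}}.$$

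With $z=e^{i\omega t}$,

$$\bar b_1=\frac{2u\cos\beta+\sin\beta\,(z^{-1}-u^2z)}{1+u^2}=\frac{\sin\beta}{1+u^2}\,\frac{(1+yz)(1-\kappa yz)}{z}.$$

This never vanishes. We may therefore use the real, smooth switching function

$$\lambda_1(t)=\frac{\sin\beta}{1+u^2}\,\frac{h(t/T)}{|b_1(t)|^2},$$

with $h$ as in Section 3.3. It gives

$$g_1=h(t/T)\sum_{j\ge1}c_je^{ij\omega t},\qquad c_j=y^{j-1}\,\frac{\kappa^j-(-1)^j}{1+\kappa}.\tag{6.2}$$

Thus $|c_j|\le1$ for all $j$, and $c_j\ge y^{j-1}/2$ for odd $j$.

**Step 3: matching atom 2.** If $\beta_2=0$, start atom 2 in an equal superposition of $|e\rangle$ and $|g\rangle$. Otherwise start it in $|e\rangle$. In either case $b_2=b\,e^{-i\omega't}$, with $b>0$ and $\omega'\ge0$.

The time-ordered cross correlator has Fourier transform $\varpi_1\varpi_2\mathcal F$, where (2.5) gives

$$\mathcal F(\nu)=\frac{\sin\nu\chi\,\coth\pi\nu-i\cos\nu\chi}{4\pi\sinh\chi},\qquad|\mathcal F(\nu)|\ge\frac1{4\pi\sinh\chi}.\tag{6.3}$$

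Choose integers $j_1\ge j_0>2\omega'/\omega$, and set

$$d_j=\frac{c_j\overline{\mathcal F(j\omega)}}{\mathcal G(j\omega)},\qquad\lambda_2=\frac2b\,h(t/T)\operatorname{Re}\sum_{j=j_0}^{j_1}d_je^{-i(j\omega-\omega')t}.$$

Then

$$g_2=h(t/T)\sum_{j=j_0}^{j_1}\Big(d_je^{-ij\omega t}+\bar d_je^{i(j\omega-2\omega')t}\Big).\tag{6.4}$$

Take the atoms small enough that $\varpi_i(j\omega)\ge1/2$ for $1\le j\le j_1$.

**Step 4: the long time rates.** The smeared correlators are integrable in time, and the series (6.2) converges absolutely. After division by $T$, only equal frequencies contribute to $P_i$ as $T\to\infty$, and only opposite frequencies contribute to $\mathcal M$. The second group of terms in (6.4) therefore drops out of $\mathcal M$.

Define

$$D=\sum_{j\ge1}\mathcal G(-j\omega)<\infty,\qquad\Xi=\sum_{j=j_0}^{j_1}\frac{|c_j\mathcal F(j\omega)|^2}{\mathcal G(j\omega)}.$$

Using $|\varpi_i|\le1$ and the fact that $\mathcal G$ is increasing, we find

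$$\begin{aligned}\lim\frac{P_1}T&\le\sum_j|c_j|^2\,\mathcal G(-j\omega)\le D,\\ \lim\frac{P_2}T&\le\sum_j|d_j|^2\big[\mathcal G(j\omega)+\mathcal G(2\omega'-j\omega)\big]\le2\Xi,\\ \lim\frac{\mathcal M}T&=\sum_j\varpi_1(j\omega)\varpi_2(j\omega)\,c_jd_j\,\mathcal F(j\omega)\ge\frac\Xi4.\end{aligned}$$

Hence $\lim\mathcal R^2\ge\Xi/(32D)$, where $D$ is independent of $y$ and $j_1$. Since $\mathcal G(j\omega)\le j\,\mathcal G(\omega)$,

$$\Xi\ge\frac1{64\pi^2\,\mathcal G(\omega)\sinh^2\chi}\sum_{\substack{j_0\le j\le j_1\\ j\ \rm odd}}\frac{y^{2j-2}}{j}.\tag{6.5}$$

The sum is unbounded as $j_1\to\infty$ and $y\to1$.

To finish, choose $j_1$ and $y$ to make (6.5) large. Then choose the atomic size, then a large $T$, and finally a small $\epsilon>0$. By (6.1), the filtered state is as close as desired to a maximally entangled state.

> **Result 4.** Suppose that $[H_i,Z_i]\ne0$ for at least one of the two qubits. Fix their gaps, their coupling operators, any separation $\chi>0$ and any $\delta>0$. For sufficiently small atoms, there are a pure product initial state and smooth, compactly supported switching functions such that the output is entangled and its locally filtered CHSH value exceeds $2\sqrt2-\delta$.

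## 7. General discussion

Table 1 collects the results. Its radii refer to one atom at the origin and the other at $r$. For atoms at equal radii, the entanglement condition is $L<2k\sinh(\chi_0/2)\approx2.40\,k$.

| Coupling | Optical distance | Approximate $r/\alpha$ | Outcome from separable inputs |
|---|---|---|---|
| Commuting | $\chi\le0.75$ | up to $0.635$ | CHSH violation without filters is possible |
| Commuting | $\chi\le1.07$ | up to $0.789$ | Filtered CHSH violation is possible |
| Commuting | $1.15\le\chi<\chi_0$ | $0.818$ to $0.966$ | Entanglement is possible, single-pair CHSH violation is not |
| Commuting | $\chi\ge\chi_0$ | beyond $0.966$ | The output is always separable |
| Non-commuting | any $\chi$ | any $r<\alpha$ | Filtered CHSH values approach $2\sqrt2$ |

*Table 1. Ranges of entanglement and non-locality for two static qubits.*

The horizon has a simple origin. The Gibbons-Hawking temperature places the floor (3.4) under the local noise at every frequency, while the coherent interaction falls as $1/\sinh\chi$. The condition $f^2+J^2\le1$ has the same form as the sufficient white-noise condition of Li, Miki and Chen [11]. Here it holds for the full retarded, non-Markovian dynamics, and it is also necessary.

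Our conclusions differ from the late time saturation and unrestricted violation reported in [1]. For the Hamiltonian written there, (4.8) and Result 2 exclude both. In the master equation of [1], the choice $\coth(\pi k\omega_0)=0$ gives $C^{11}_{+-}=-C^{11}_{-+}\ne0$. Emission and absorption then enter with opposite signs, so that generator is not completely positive.

That master equation has the structure of a transverse coupling, which Section 6 covers. For slowly switched resonant atoms prepared in $|ge\rangle$, only one harmonic contributes. The condition $\mathcal R>1$ becomes $|\mathcal F(\omega)|^2>\mathcal G(\omega)\mathcal G(-\omega)$, or

$$\sinh^2\pi\omega+\sin^2\omega\chi>\omega^2\sinh^2\chi.$$

This is the de Sitter form of the criterion in [6], and it gives a finite range at each gap. Result 4 shows that this limit belongs to the particular protocol. Shaped switching has been used to enhance entanglement in flat space [20, 21]. Our construction combines it with a tilted initial state, works at a fixed gap, and overcomes the thermal noise.

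The results have the following limits.

- We do not locate the single-pair CHSH threshold within $1.07<\chi<1.15$.
- For $N>2$, the condition $\|\mathsf R\|\le1$ is only shown to be sufficient.
- Result 4 is an existence statement. At fixed gap, the estimate (6.5) needs $\ln j_1$ of order $\sinh^2\chi$, and the filters succeed with probability of order $\epsilon^4$.
- The atoms are in causal contact during our protocols. We make no claim about harvesting between spacelike separated regions.

## 8. Conclusion

We have classified the separations at which the conformal scalar field can entangle two static qubits in de Sitter space.

- For commuting couplings, the boundary is exactly $\sinh^2\chi=\chi^2+\pi^2$, over all coupling strengths and switching functions. Under constant coupling, the generated entanglement has a finite lifetime.
- The same boundary governs Bell violation with many pairs. Single-pair CHSH violation has a strictly shorter range.
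- If either coupling is non-commuting, entanglement and nearly maximal filtered CHSH violation are possible at every separation.

Natural next questions are the exact single-pair CHSH threshold, the growth of the horizon for clusters of atoms, and the corresponding thresholds for massive, electromagnetic and gravitational fields.

## Appendix A. Wightman function in the static patch

For static points at optical distance $\chi$, the Bunch-Davies two-point function [4, 7] gives

$$\langle\phi(t,\mathbf x)\phi(0,\mathbf y)\rangle=-\frac1{8\pi^2\,[\cosh(t-i0)-\cosh\chi]}.$$

Shifting the Fourier contour upward by $2\pi i$ crosses the poles at $t=\pm\chi$. Their residues give

$$(1-e^{-2\pi\nu})\,\hat W(\nu)=\frac{\sin\nu\chi}{2\pi\sinh\chi}.$$

The commutator has transform $\hat W(\nu)-\hat W(-\nu)=\sin\nu\chi/(2\pi\sinh\chi)$. Hence

$$G^R(t)=\frac{\delta(t-\chi)}{4\pi\sinh\chi}.$$

In each spatial argument, $\hat W$ solves $(\Delta_{\mathbb H^3}+1+\nu^2)U=0$ everywhere, and $\hat G^R$ solves it away from coincidence. The spherical average of a solution is a regular radial solution. Its average over a sphere of radius $\varrho$ is therefore its central value multiplied by $\sin\nu\varrho/(\nu\sinh\varrho)$.

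Let $\varpi_i(\nu)$ be the average of this factor over profile $i$. Since the supporting balls are disjoint, (2.5) follows, together with the stated properties of $\varpi_i$.

Smoothness of the profiles makes $\varpi_i$ rapidly decreasing, so the smeared Wightman functions are bounded. The explicit two-point function shows that they decay as $e^{-|t|}$. They and their time-ordered versions are thus integrable, as used in Section 6.

## Appendix B. Elementary estimates

**The horizon.** The function $\sinh^2\chi-\chi^2$ is strictly increasing. Its values at $2.029$ and $2.030$ are $9.852\ldots$ and $9.876\ldots$, on either side of $\pi^2=9.869\ldots$. This gives (4.7).

**Step 2 of Section 5.** The derivative of the right side of (5.2) is $2y(1-y)e^{-2y}-2e^{-y}<0$. At $y=0.83$, its two terms exceed $0.872$ and $0.130$, respectively.

**Step 3 of Section 5.** Since $\sinh1.07=1.28618\ldots$, we have $R>2.58$ and $f>0.83$ there. Inequality (5.3) follows from

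$$3.41^4>135>134>16\,(1+2.58^2+0.83^2).$$

**Steps 4 and 5 of Section 5.** Since $\sinh1.15=1.42077\ldots$, we have $R^2<5.55$ and $f^2<0.66$ for $\chi\ge1.15$. Finally, $\sqrt{6.55}-\sqrt{0.34}<1.98$, $g(2)<-0.07$ and $g(6.21)<-1$.
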